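# The three-dimensional Hartree Gibbs measure for β > −1/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bringmann and Oh–Okamoto–Tolomeo constructed the defocusing Hartree Gibbs measure on $\mathbb T^3$ for interactions of order $\beta>0$. The case $\beta=0$ is the $\Phi^4_3$ measure. We construct the measure for all $\beta>-1/2$, which includes interactions more singular than $\Phi^4_3$. Its density with respect to a random shift of the free field lies in every $L^q$, $q<\infty$. We also show that the threshold $-1/2$ is sharp for such a representation, endpoint included.

## 1. Introduction

Let $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$ carry normalized Lebesgue measure, and let $\langle n\rangle^2=1+|n|^2$. Let $\mathfrak g$ be the Gaussian free field, with covariance $\langle\nabla\rangle^{-2}$. Let $\mathcal C^s$ be the closure of the smooth functions in $B^s_{\infty,\infty}$. The interaction is $Af=V*f$, where:

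- for $\beta>0$, $V$ is even, $V(x)\asymp|x|^{\beta-3}$, and $|\hat V(n)|\lesssim\langle n\rangle^{-\beta}$. This includes the potentials of [B] and the Bessel potentials.
- for $\beta\le0$, $V$ is the Bessel potential, $\hat V(n)=\langle n\rangle^{-\beta}$.

For a smooth covariance kernel $C$, let $\mathcal M_C$ be the multiplier with symbol $\sum_k\hat V(n+k)\hat C(k)$. Up to a constant, the Wick-ordered energy is
$$\mathcal W_C(f)=\tfrac14\langle f^2,Af^2\rangle-\tfrac12\hat V(0)C(0)\|f\|_2^2-\langle f,\mathcal M_Cf\rangle .$$
Its $L^2$-gradient is denoted $:\!fAf^2\!:$.

Fix an even $\rho\in C_c^\infty(\mathbb R^3;[0,1])$ equal to $1$ near $0$. For real $N\ge1$ put $\rho_N(n)=\rho(n/N)$, and put $\rho_\infty=1$. For $\lambda>0$ and a mass counterterm $\mathfrak m_N\in\mathbb R$, set
$$\mathcal V_N(f)=\lambda\mathcal W_{\rho_N^2\langle\nabla\rangle^{-2}}(f)+\tfrac12\mathfrak m_N\|f\|_2^2,\qquad d\mu_N=Z_N^{-1}e^{-\mathcal V_N(\rho_N\phi)}\,d\mathfrak g(\phi).$$
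For $\beta>0$ and $\mathfrak m_N=0$ these are the measures of [B]. Let $\gamma=\min(\frac12+\beta,1)$.

### Previous results

For $0<\beta<3$, Bringmann [B, Theorem 1.1] proved that $\mu_N$ converges weakly and that
$$\mu_N(B)\le c\,\nu_N(B)^{1-1/q}\quad\text{for all Borel sets }B,\qquad\nu_N=\operatorname{Law}(G+R_N),\tag{1.1}$$
for **some** $q>1$. Here $G\sim\mathfrak g$, and $R_N$ has uniformly bounded moments in $\mathcal C^{\gamma-\kappa}$. He proved that the limit is singular with respect to $\mathfrak g$ for $\beta<1/2$. For $\beta>1/2$ he bounded $d\mu_N/d\mathfrak g$ in every $L^q$, $q<\infty$.

Oh, Okamoto and Tolomeo [OOT] independently constructed the measure for $\beta>0$. They proved uniqueness of the limit and singularity for $0<\beta\le1/2$.

For $\beta=0$, Barashkov and Gubinelli [BG1, BG2] gave a variational construction and a shifted reference measure. Their density bound holds for some $q>1$ on bounded sets of fields. Fractional $\Phi^4_3$ models, which have a rougher covariance but a local interaction, are treated in [DGR]. I know of no earlier construction of the Hartree measure for any $\beta<0$.

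### New results

**Theorem 1.** *Let $-\frac12<\beta<1$ and $\lambda>0$. There are constants $\mathfrak m_N$, equal to $0$ if $\beta>0$, with the following property. For every $\kappa>0$ there are, on one probability space, a free field $G$, random fields $R_N$, and strictly positive random variables $Y_N$ of mean one, $1\le N\le\infty$, such that:*

*(a) $\mu_N(B)=\mathbb E[Y_N\mathbf 1_B(G+R_N)]$ for $N<\infty$.*

*(b) For **every** $q<\infty$, $\sup_N\|Y_N\|_{L^q}<\infty$ and $Y_N\to Y_\infty$ in $L^q$.*

*(c) For some $n_0$ and all $p\ge2$, $\sup_N\|R_N\|_{L^p(\mathcal C^{\gamma-\kappa})}\lesssim p^{n_0}$, and $R_N\to R_\infty$ in $L^p(\mathcal C^{\gamma-\kappa})$.*

*Consequently (1.1) holds for every $q<\infty$, and $\mu_N$ converges weakly on $\mathcal C^{-1/2-\kappa}$ to a measure $\mu$ equivalent to $\nu_\infty$. The limit does not depend on $\rho$. Moreover:*

*(d) If $-\frac12<\beta\le0$, then $\mu$ is non-Gaussian and singular with respect to $\mathfrak g$.*

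Together with the bound of [B] for $\beta>1/2$, this gives (1.1) for all $q<\infty$ and all $-\frac12<\beta<3$. The statement for all $q$ also improves the bounds recalled above for $0\le\beta\le\frac12$.

**Theorem 2 (sharpness).** *Let $-1<\beta\le-\frac12$, $\lambda>0$ and $0<s<(1-\beta)/4$. For no choice of the constants $\mathfrak m_N$ does (1.1) hold along a sequence $N\to\infty$, with fixed $c$ and $q>1$, with $G\sim\mathfrak g$, and with $\sup_N\|R_N\|_{L^p(\mathcal C^{-s})}<\infty$ for all $p<\infty$.*

Since $-\gamma<(1-\beta)/4$ for $\beta>-1$, the conclusion of Theorem 1 fails throughout this range. Theorem 2 does not exclude limits of a different form, or models with quartic counterterms. No claim is made here about wave dynamics.

### Method

We solve Polchinski's equation [P] to high order, using kernel norms in the spirit of Duch [D]. The approximate solution provides a Girsanov drift, as in the work of Gubinelli and Meyer [GM, M] on the sine-Gordon model.

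The main new step is to evaluate the approximate solution on a field *clipped at a height that grows with the scale*. Raising the height increases the quartic energy, and this gain dominates the errors caused by clipping (Proposition 6). The use of positivity to discard large fields is classical; see [Be].

## 2. Notation

In Sections 2–6, $-\frac12<\beta<1$. Put $\alpha=\max(-\beta,0)$ and $\beta_+=\max(\beta,0)$. Fix $a\in(\alpha,\alpha+\kappa)$ with $2a+\beta_+<1$, and with $a<\frac13$ if $\alpha<\frac13$. For $t\ge1$ set
$$\eta=\tfrac12(1-2a-\beta_+)>0,\qquad L=L_t=t^{(3+\beta_+)/4}.$$
Then
$$t^aL^2=t^{2-\eta},\qquad t^{1+a}\le t^{-\eta}L^2.\tag{2.1}$$
Implicit constants never depend on $N$, $t$ or the field. The letter $w$ denotes a probability measure on $\mathbb T^3$. It may change from line to line but does not depend on the field. We write $\nabla$ for the spatial gradient and $D$ for the functional $L^2$-gradient. Multipliers are identified with their kernels.

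Let $E_t$ be the space of real trigonometric polynomials with frequencies $\langle n\rangle\le t$. Take a smooth nonincreasing $\chi$, equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. Define
$$K_t=\chi(\langle\nabla\rangle/t),\qquad J_t=(\partial_tK_t)\langle\nabla\rangle^{-2},\qquad C_t=\rho_N^2K_t\langle\nabla\rangle^{-2},\qquad\dot C_t=\rho_N^2J_t .$$
The symbol of $J_t$ is nonnegative and supported in $t/2\le\langle n\rangle\le t$. For finite $N$ there is $T_N$ with $\rho_NK_t=\rho_N$ for $t\ge T_N$. Poisson summation and integration in $t$ give
$$|\dot C_t(x)|+|(\rho_NJ_t)(x)|\lesssim(1+t|x|)^{-5},\qquad|C_t(x)|\lesssim t(1+t|x|)^{-1}.\tag{2.2}$$

For a cylindrical Brownian motion $B$, let $W_t=\int_1^tJ_s^{1/2}dB_s$, $W_t^N=\rho_NW_t$ and $G=W_\infty$.

Suppose $X\in E_t$ is a centered stationary Gaussian field with covariance at most $\langle\nabla\rangle^{-2}$. Wick's formula and $\sum_{n_1+n_2=k}\langle n_1\rangle^{-2}\langle n_2\rangle^{-2}\lesssim\langle k\rangle^{-1}$ give, for any $\beta$,
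$$\mathbb E\big|(:\!XAX^2\!:)^\wedge(n)\big|^2\lesssim\sum_{\langle k\rangle\le2t}\langle k\rangle^{-1-2\beta}\langle n-k\rangle^{-2}.\tag{2.3}$$

Put $\tau_t(x)=t^3(1+t|x|)^{-3-\alpha}$ if $\beta<0$, and $\tau_t(x)=t^3(1+t|x|)^{-4}$ otherwise. If $\beta\ge0$, put $A_t=A$. For $\beta<0$ we need a bounded version of $A$ that retains its maximum principle.

**Lemma 3.** *Let $\beta<0$. There are even multipliers $A_t$, with $A_t=A$ on $E_{4t}$, such that*
$$A_tu(x)=u(x)+\int k_t(y)\big(u(x)-u(x-y)\big)dy,\qquad k_t\asymp t^\alpha\tau_t .$$
*The kernels of $A_t$ and $t\partial_tA_t$ have total variation $O(t^\alpha)$.*

*Proof.* We have $A=\int_0^\infty\mathsf a_s\,ds$, where $\mathsf a_s=c_\alpha s^{\alpha-1}(1-e^{-\langle\nabla\rangle^2/s^2})$ and $c_\alpha>0$. For $M\ge1$ define
$$A_t=\int_0^{Mt}\mathsf a_s\,ds+K_{8t}\int_{Mt}^\infty\mathsf a_s\,ds .$$
The first term is a multiple of the identity minus convolution with a function $k^0_t$. Gaussian heat kernel bounds give $ct^\alpha\tau_t\le k_t^0\le c_Mt^\alpha\tau_t$, with $c>0$ independent of $M$. For the lower bound, use $s\asymp\min(t,1/|x|)$.

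The symbol of the second term is supported in $\langle n\rangle\le8t$, and its derivatives of order $j$ are $O(M^{\alpha-2}t^{\alpha-j})$. Its kernel is therefore $O(M^{\alpha-2}t^\alpha\tau_t)$. Fix $M$ large and use $A_t1=1$ to obtain the stated form. Differentiating the definition gives the bound on $\partial_tA_t$. ∎

## 3. An approximate effective potential

A *kernel of degree $2m$* is a finite signed measure $F$ on $(\mathbb T^3)^{2m}$ that is invariant under simultaneous translation. We put
$$F(f)=\int\prod_{i=1}^mf(x_i)f(y_i)\,dF,\qquad\|F\|_t=\int\prod_{i=1}^m(1+t|x_i-y_i|)\,d|F| .$$
Under $|F|$, each variable is uniformly distributed and independent of its differences with the others. Hence, if $\|f\|_\infty\le r$,
$$|F(f)|\le\|F\|_tr^{2m},\quad\|DF(f)\|_\infty\lesssim\|F\|_tr^{2m-1},\quad|D^2F(f)u|\lesssim\|F\|_tr^{2m-2}\,w*|u| .\tag{3.1}$$
Here $w$ is the normalized sum of the *two-point marginals* of $F$, that is, the images of $|F|$ under differences of two variables. Translation invariance also gives $\nabla(DF(f))=D^2F(f)\nabla f$.

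Define
$$\mathcal L_CF=\tfrac12\iint C(x-y)\,D^2F(dx,dy),\qquad\{F,F'\}_t=\langle DF,\dot C_tDF'\rangle .$$
On kernels, both operations are finite sums of terms of the following form. Choose two variables $u,v$ (one from each factor, for the bracket), multiply by the covariance at $u-v$, and forget $u,v$. If $u,v$ were not a pair $(x_i,y_i)$, their former partners become a pair. The weight $1+t|x|$ is submultiplicative, so (2.2) gives
$$\|\mathcal L_{\dot C_t}F\|_t\lesssim\|F\|_t,\quad\|\mathcal L_{C_t}F\|_t\lesssim t\|F\|_t,\quad\|\{F,F'\}_t\|_t\lesssim t^{-3}\|F\|_t\|F'\|_t.\tag{3.2}$$

We construct kernels $P_t^{k,m}$ of order $k$ in $\lambda$ and degree $2m$, for $1\le m\le k+1$. Kernels with other indices are zero. Write
$$Q_t^{k,m}=\mathcal L_{\dot C_t}P_t^{k,m+1}-\frac12\sum_{\substack{k_1+k_2=k\\m_1+m_2=m+1}}\{P_t^{k_1,m_1},P_t^{k_2,m_2}\}_t,\qquad d(k,m)=3-m-k(1-a).$$

**Lemma 4.** *There are kernels $P_t^{k,m}$, continuously differentiable in $t$, such that*
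$$\|P_t^{k,m}\|_t+t\|\partial_tP_t^{k,m}\|_t\lesssim t^{d(k,m)},\qquad\partial_tP_t^{k,m}=-Q_t^{k,m}\ \text{ on }E_{2t}.\tag{3.3}$$
*For fixed $t$, these kernels and their $t$-derivatives converge in norm, as $N\to\infty$, to those with $N=\infty$. For finite $N$, $t\ge T_N$ and $k_*\ge3$,*
$$\sum_{k\le k_*}\sum_mP_t^{k,m}=\mathcal V_N\quad\text{on }E_t,\tag{3.4}$$
*with a constant $\mathfrak m_N$ that is independent of $a$ and $k_*$, and is zero if $\beta>0$.*

*Proof.* Start with
$$P_t^{1,2}(f)=\tfrac\lambda4\langle f^2,A_tf^2\rangle,\qquad P_t^{1,1}=-\mathcal L_{C_t}P_t^{1,2},$$
where the two factors of each $f^2$ form a pair. On $E_{2t}$, their sum equals $\lambda\mathcal W_{C_t}$ and $\partial_tP_t^{1,2}$ vanishes. So (3.3) follows from Lemma 3 and (3.2).

For $k\ge2$, use induction upwards in $k$ and, for fixed $k$, downwards in $m$. Write $d=d(k,m)$. By (3.2), $\|Q_s^{k,m}\|_s\lesssim s^{d-1}$. There are three cases.

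*Case $m=k+1$ (tree terms).* Set $P_t^{k,k+1}=\int_t^{8kt}Q_s^{k,k+1}ds$. If $f\in E_{2t}$ and $j<k$, then $DP_s^{j,j+1}(f)\in E_{4kt}$. Thus $Q_{8kt}^{k,k+1}(f)=0$, and (3.3) holds.

*Case $2\le m\le k$.* Here $d\le2a-1<0$. Set $P_t^{k,m}=\int_t^\infty Q_s^{k,m}ds$, and use $\|\cdot\|_t\le\|\cdot\|_s$ for $t\le s$.

*Case $m=1$.* Here $d\le2a<1$ and $d\neq0$. Write $Q_s^{k,1}(f)=\langle f,q_s*f\rangle$ and $r_s=q_s(\mathbb T^3)$. Set
$$P_t^{k,1}(f)=\ell_t^k\|f\|_2^2+\int_t^\infty\langle f,K_{4t}(q_s*f-r_sf)\rangle\,ds,$$
where
$$\ell_t^k=\int_t^\infty r_s\,ds\ \text{ if }d<0,\qquad\ell_t^k=\ell_1^k-\int_1^tr_s\,ds\ \text{ if }d>0 .$$
We have $\int(1+t|x|)|K_{4t}(x-y)-K_{4t}(x)|dx\lesssim t|y|$, and the same holds for $t\partial_tK_{4t}$. So the integrand defining $P_t^{k,1}$ has norm $O(ts^{d-2})$, which is integrable. This proves (3.3), provided $\ell_1^k$ is bounded in $N$.

The case $d>0$ occurs only for $k=2$, and for $k=3$ when $\alpha\ge\frac13$. For $t\ge T:=T_N$, all terms of order $k\ge2$ vanish except these local ones. This gives (3.4) with $\mathfrak m_N=2(\ell_T^2+\ell_T^3)$. If $\beta\le0$, we take the free constants $\ell_1^k$ to be $0$.

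It remains to choose $\ell_1^2$ when $\beta>0$. Let $P^k=\sum_mP^{k,m}$, and let $z$ be a constant field. By (3.3), $P_t^1(W_t^N+z)$ is a martingale plus a deterministic function of $t$. Itô's formula for $P^2$ then gives
$$\mathbb EP_T^2(W_T^N+z)-P_1^2(z)=\tfrac12\operatorname{Var}P_T^1(W_T^N+z)+\text{a constant independent of }z .$$
Up to an additive constant, the coefficient of $z^j$ in $P_T^1(W_T^N+z)$ lies in the Wiener chaos of order $4-j$. Comparing coefficients of $z^2$ yields
$$\ell_T^2-\ell_1^2=\tfrac12\lambda^2\sigma_N,\qquad\sigma_N=\mathbb E\Big(\int:\!W_T^NA(W_T^N)^2\!:dx\Big)^2 .$$
For $\beta>0$, the Fourier sum for $\sigma_N$ is dominated by a convergent series, as in (2.3) with $n=0$. So $\sigma_N$ is bounded and has a limit $\sigma_\infty$ independent of $\rho$. We choose $\ell_1^2=-\lambda^2\sigma_N/2$, which gives $\mathfrak m_N=0$.

Finally, for fixed $t$ the kernels $C_t$ and $\dot C_t$ are independent of $N$ once $N$ is large. Convergence follows by the same induction and dominated convergence. ∎

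The same computation gives the explicit value $\mathfrak m_N=\lambda^2\sigma_N$ for $-\frac13<\beta\le0$.

Fix an integer $k_*\ge5/\eta$, and put
$$P_t=\sum_{k\le k_*}P_t^k,\qquad z_t=(\mathcal L_{\dot C_t}P_t)(0),\qquad\mathcal D_t=\partial_tP_t+\mathcal L_{\dot C_t}P_t-\tfrac12\{P_t,P_t\}_t-z_t .$$
The defect $\mathcal D_t$ is a finite sum of kernels with indices $1\le m\le k+1$ and norms $O(t^{d(k,m)-1})$. On $E_{2t}$, the terms with $k\le k_*$ cancel. By (2.1),
$$t^{d(k,m)}L^{2m}=t^aL^4\;t^{-\eta(k-1)}\,(t/L^2)^{k+1-m}.\tag{3.5}$$
Hence, for $\|f\|_\infty\lesssim L$,
$$\|DP_t(f)\|_\infty\lesssim t^{2-\eta}L,\qquad|D^2P_t(f)u|+t\,|D^2\mathcal D_t(f)u|\lesssim t^{2-\eta}\,w*|u|,\tag{3.6}$$
and
$$|\mathcal D_t(f)|\lesssim t^{-2}\quad\text{if also }f\in E_{2t}.\tag{3.7}$$

## 4. Clipping the field

Let $\vartheta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Fix an integer $j_0\ge1+20/\eta$. Put $\zeta(v)=\int_0^v\vartheta^{j_0}$ and $h=t^{-a}L$. Let $\theta_t$ be the odd function with
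$$\theta_t(u)=u-h\,\zeta\big((u-L)/h\big)\quad\text{for }u\ge0 .$$
For $f\in E_t$ write
$$\psi=\theta_t(f),\qquad b=1-\theta_t'(f)\in[0,1],\qquad F=F_t(f)=DP_t(\psi).$$
Then $|\psi|\le L+h$, and $\psi=f$ where $|f|\le L$. Where $b>0$ we have $|\psi|\ge L$. Moreover,
$$\operatorname{sgn}(f)\,(\partial_t\theta_t)(f)\asymp t^{-1}Lb,\qquad|\theta_t''(f)|\lesssim h^{-1}(t^{\eta/2}b+t^{-10}).\tag{4.1}$$
To see the first bound, let $u\ge0$ and $v=(u-L)/h$. Then $\partial_t\theta_t=\dot L\zeta'+\dot h(v\zeta'-\zeta)$, with $0\le\dot h\le\dot L$ and $0\le v\zeta'-\zeta\le\zeta'$. For the second bound, use $\zeta''\lesssim b^{1-1/j_0}$ and distinguish whether or not $b\ge t^{-\eta j_0/2}$.

We next estimate $F$ on the set $\{b>0\}$. Let $\pi_t=\delta_0+\tau_t+\mathbf 1_{\beta>0}V$ and $e=(L+h)^2-\psi^2\ge0$. Define
$$\Theta=\begin{cases}V*\psi^2,&\beta>0,\\L^2,&\beta=0,\\L^2+t^\alpha\pi_t*e,&\beta<0.\end{cases}$$

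**Lemma 5.** *For large $t$,*
$$|F-\lambda\psi A_t\psi^2|\lesssim L(t^{-\eta}\Theta+t^{1+a}),\qquad|F|\lesssim L(\Theta+t^{1+a}).$$
*Moreover, $A_t\psi^2\gtrsim\Theta$ on $\{b>0\}$.*

*Proof.* Split each convolution according to whether $|x-y|\ge|x|/2$. This gives $\tau_t*\tau_t\lesssim\tau_t$. For $\beta>0$ it also gives $(\tau_t+V)*V\lesssim V$, because $(\tau_t+V)(y)\lesssim|y|^{-3}$. Therefore
$$\pi_t*\pi_t\lesssim\pi_t,\qquad\pi_t*\Theta\lesssim\Theta.\tag{4.2}$$

For $\beta<0$, Lemma 3 gives
$$A_s\psi^2=\psi^2-\|k_s\|_1\,e+k_s*e .$$
Thus $|A_s\psi^2|\lesssim\Theta$ for $s\asymp t$. On $\{b>0\}$ we have $\psi^2\ge L^2$ and $t^\alpha e\le3t^{\alpha-a}L^2=o(L^2)$. So $A_t\psi^2\gtrsim\Theta$ there. Both conclusions are immediate for $\beta\ge0$.

We claim that, for $s\asymp t$, all two-point marginals of $P_s^{k,k+1}$ are $\lesssim t^{d(k,k+1)}\pi_t$. This holds for $k=1$. A tree term of higher order is an integral, over comparable scales, of brackets of tree terms. In a bracket, the marginal of two variables from the same factor is only multiplied by $\|\dot C_s\|_1$ and the mass of the other factor. For variables from different factors, it is bounded by the convolution of two marginals with $|\dot C_s|\lesssim t^{-3}\tau_t$. The claim follows from (4.2).

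By (3.5), the claim implies $|D^2P_s^{i,i+1}(\psi)u|\lesssim t^{2-i\eta}\pi_t*|u|$. For $k\ge2$,
$$DP_s^{k,k+1}(\psi)=-\sum_{i+j=k}\int_s^{8ks}D^2P_r^{i,i+1}(\psi)\,\dot C_r\,DP_r^{j,j+1}(\psi)\,dr .$$
Starting from $DP_s^{1,2}(\psi)=\lambda\psi A_s\psi^2$, induction and (4.2) give
$$|DP_s^{k,k+1}(\psi)|\lesssim t^{-\eta(k-1)}L\Theta\qquad(s\asymp t).$$
For $m\le k$, (3.1) and (3.5) give $|DP_t^{k,m}(\psi)|\lesssim t^{1+a}L$. Summing over $k$ and $m$ proves the lemma. ∎

Define $U_t(f)=P_t(\theta_t(f))$, so that $DU_t=(1-b)F$. Put
$$H_t(f)=\partial_tU_t+\mathcal L_{\dot C_t}U_t-\tfrac12\langle F,\dot C_tF\rangle+\langle bF,\dot C_tF\rangle-z_t,$$
$$\Gamma_t(f)=\big\|(|\nabla f|-t^{3/2+\eta/4})_+\big\|_2^2 .$$

**Proposition 6.** *There is $c_0$ with the following property. For every $q<\infty$ there is $t_q$ such that, for all $N$, all $t\ge t_q$ and all $f\in E_t$,*
$$H_t(f)\ge q\langle bF,\dot C_t(bF)\rangle-c_0t^{-2}-c_0t^{-1-\eta}\Gamma_t(f).$$
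*On bounded intervals of $t$, $H_t$ and $F_t$ are bounded uniformly in $f$ and $N$.*

*Proof.* Write $\theta'(x)=\theta_t'(f(x))$. The chain rule gives
$$\begin{aligned}H_t={}&\langle F,(\partial_t\theta_t)(f)\rangle+\tfrac12\dot C_t(0)\langle F,\theta_t''(f)\rangle+\langle bF,\dot C_tF\rangle\\&-\tfrac12\iint\dot C_t(x-y)\,[1-\theta'(x)\theta'(y)]\,D^2P_t(\psi)(dx,dy)+\mathcal D_t(\psi).\end{aligned}\tag{4.3}$$
The last assertion follows, since $\theta_t$ and the derivatives appearing here are bounded.

Now let $t$ be large, and set
$$\mathcal G=t^{-1}L^2\int b\,\Theta,\qquad\mathcal B=t^2\int b=t^{-1-\beta_+}L^4\int b .$$
By the definition of $\Gamma_t$, for every probability measure $w$,
$$t^{-1-\eta}\int b\;w*|\nabla f|^2\lesssim t^{-\eta/2}\mathcal B+t^{-1-\eta}\Gamma_t.\tag{4.4}$$

We first show that
$$\mathcal B\lesssim\mathcal G+t^{-1-\eta}\Gamma_t.\tag{4.5}$$
For $\beta\le0$ this follows from $\Theta\ge L^2$. For $\beta>0$, average the inequality $\psi(x)^2\le2\psi(x-y)^2+2|\psi(x)-\psi(x-y)|^2$ over $|y|\le1/t$. On this ball $V\gtrsim t^{3-\beta}$, and $|\nabla\psi|\le|\nabla f|$ everywhere. Hence
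$$L^2\lesssim t^\beta\Theta+t^{-2}w*|\nabla f|^2\quad\text{on }\{b>0\}.$$
Multiply by $t^{-1-\beta}L^2b$ and integrate. Since $t^{-3-\beta}L^2\le t^{-1-\eta}$, we can apply (4.4). Absorbing the term $t^{-\eta/2}\mathcal B$ gives (4.5).

We now estimate the five terms of (4.3). By Lemma 5 and (2.1),
$$t^{-1}L\int b|F|\lesssim\mathcal G+\mathcal B.\tag{4.6}$$

*First term.* By (4.1) and Lemma 5, it is at least $c\,\mathcal G-O(t^{-\eta})(\mathcal G+\mathcal B)$ for some $c>0$.

*Second term.* By (4.1), (4.6) and (3.6), its absolute value is
$$\lesssim t^{1+a+\eta/2}L^{-2}(\mathcal G+\mathcal B)+t^{-2}\le t^{-\eta/2}(\mathcal G+\mathcal B)+t^{-2}.$$

*Third term.* By (2.2) and (3.6), $|\dot C_t|*|F|\lesssim t^{-1-\eta}L$. So (4.6) gives
$$|\langle bF,\dot C_tF\rangle|+\langle bF,\dot C_t(bF)\rangle\lesssim t^{-\eta}(\mathcal G+\mathcal B).$$

*Fourth term.* We have $0\le1-\theta'(x)\theta'(y)\le b(x)+b(y)$. By (3.6), the term is $O(t^{-\eta}\mathcal B)$.

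*Fifth term.* By (3.7), $\mathcal D_t(K_{2t}\psi)=O(t^{-2})$. Write $1-K_{2t}=-\Delta\Omega_t$. A dyadic decomposition shows that the kernel of $\Omega_t$ has $L^1$ norm $O(t^{-2})$.

Since $f\in E_t$, we have $(1-K_{2t})\psi=(1-K_{2t})(\psi-f)$. Also $\nabla(\psi-f)=-b\nabla f$. Let $f_s=K_{2t}\psi+s(1-K_{2t})\psi$. Integration by parts gives
$$\mathcal D_t(\psi)-\mathcal D_t(K_{2t}\psi)=-\int_0^1\big\langle\Omega_t\,D^2\mathcal D_t(f_s)\nabla f_s,\;b\nabla f\big\rangle\,ds .$$
Here $\|f_s\|_\infty\lesssim L$ and $|\nabla f_s|\lesssim w*|\nabla f|$. By (3.6), the right side is $O\big(t^{-1-\eta}\int b|\nabla f|\,w*|\nabla f|\big)$. Cauchy–Schwarz and (4.4) then give
$$|\mathcal D_t(\psi)|\lesssim t^{-2}+t^{-\eta/2}\mathcal B+t^{-1-\eta}\Gamma_t .$$

Altogether,
$$H_t-q\langle bF,\dot C_t(bF)\rangle\ge c\,\mathcal G-O\big((1+q)t^{-\eta/2}\big)(\mathcal G+\mathcal B)-O(t^{-2}+t^{-1-\eta}\Gamma_t).$$
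Apply (4.5) and take $t_q$ large. ∎

## 5. Proof of Theorem 1(a)–(c)

### The representation

By (3.6), the map $f\mapsto\dot C_tF_t(f)$ is globally Lipschitz on $C(\mathbb T^3)$, with constant $O(t^{-1-\eta})$. It vanishes at $0$. For $1\le N\le\infty$, the equation
$$\phi_t=W_t^N-\int_1^t\dot C_sF_s(\phi_s)\,ds\tag{5.1}$$
therefore has a unique pathwise solution. It is adapted, and $\phi_t\in E_t$.

From now on, $F_t,b_t,\psi_t,H_t,\Gamma_t$ are evaluated at $\phi_t$. Define
$$R_N=-\int_1^\infty\rho_NJ_tF_t\,dt,\qquad\mathsf M=\int_1^\infty\langle b_tF_t,dW_t^N\rangle,\qquad X_N=\mathsf M-\int_1^\infty H_t\,dt .$$

Let $\Xi_\varepsilon=\sup_{t\ge1}t^{-1/2-\varepsilon}\|W_t\|_\infty$. The inequalities of Bernstein and Doob, applied on dyadic intervals, give $\|\Xi_\varepsilon\|_{L^p}\lesssim_\varepsilon\sqrt p$. By Gronwall's inequality,
$$\|\phi_t\|_\infty\lesssim\Xi_\varepsilon t^{1/2+\varepsilon}.\tag{5.2}$$
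Since $L_t\ge t^{3/4}$, there is an almost surely finite time $t_*$, independent of $N$, such that
$$\psi_t=\phi_t,\qquad b_t=0,\qquad H_t=\mathcal D_t(\phi_t)=O(t^{-2})\qquad\text{for }t\ge t_*.\tag{5.3}$$
In particular, $X_N$ is almost surely finite, also for $N=\infty$.

Let $N<\infty$. The process $\rho_NJ_t^{1/2}F_t$ is bounded and vanishes after $T_N$. By Girsanov's theorem, $G+R_N$ has law $\mathfrak g$ under the probability measure $\mathcal E\cdot\mathbb P$, where
$$\log\mathcal E=\int_1^\infty\langle F_t,dW_t^N\rangle-\frac12\int_1^\infty\langle F_t,\dot C_tF_t\rangle dt .$$
Itô's formula gives
$$U_T(\phi_T)=\int_1^T\big(H_t+z_t-\tfrac12\langle F_t,\dot C_tF_t\rangle\big)dt+\int_1^T\langle(1-b_t)F_t,dW_t^N\rangle .$$
For $T\ge\max(T_N,t_*)$, the left side equals $\mathcal V_N(\rho_N(G+R_N))$, by (3.4) and (5.3). The deterministic function $z_t$ vanishes after $T_N$. Letting $T\to\infty$, we find that
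$$\mathcal E\,e^{-\mathcal V_N(\rho_N(G+R_N))}$$
is a deterministic multiple of $e^{X_N}$. This proves (a), with $Y_N=e^{X_N}/\mathbb Ee^{X_N}$.

### Exponential moments

Differentiate (5.1) in space and use (3.6). This gives the pointwise bound
$$|\nabla\phi_t|\le|\nabla W_t^N|+c\int_1^ts^{-1-\eta}\,w_s*|\nabla\phi_s|\,ds .$$
Since $s^{-1-\eta}$ is integrable, iteration yields probability measures $w_{s,t}$ with
$$|\nabla\phi_t|\le|\nabla W_t^N|+c'\int_1^ts^{-1-\eta}\,w_{s,t}*|\nabla W_s^N|\,ds .$$

Put $\xi_s=\|(|\nabla W_s^N|-s^{3/2+\eta/8})_+\|_2$. The parts of $|\nabla W_s^N|$ below these thresholds contribute $O(t^{3/2+\eta/8})$ to the right side. For large $t$ this is less than the threshold $t^{3/2+\eta/4}$ in $\Gamma_t$. Hence $\Gamma_t^{1/2}\lesssim\xi_t+\int_1^ts^{-1-\eta}\xi_s\,ds$. For large $t_0$ it follows that
$$\int_{t_0}^\infty t^{-1-\eta}\Gamma_t\,dt\lesssim t_0^{-\eta/2}\int_1^\infty s^{-1-\eta/2}\xi_s^2\,ds.\tag{5.4}$$

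The vector $\nabla W_s^N(x)$ is Gaussian with variance $O(s^3)$, so $\mathbb E\xi_s^2\lesssim1$. Since $\|\nabla C_s^{1/2}\|_{L^2\to L^2}\le1$, the variable $\xi_s$ is a $1$-Lipschitz function of a standard Gaussian vector. Gaussian concentration gives $\sup_{s,N}\mathbb Ee^{\xi_s^2/8}<\infty$.

Fix $q$. By (5.4) and Jensen's inequality, we can choose $t_0\ge t_q$ so that
$$\sup_N\mathbb E\exp\Big(2qc_0\int_{t_0}^\infty t^{-1-\eta}\Gamma_t\,dt\Big)<\infty .$$
Let $[\mathsf M]$ be the total quadratic variation of $\mathsf M$. Proposition 6 gives
$$qX_N\le q\mathsf M-q^2[\mathsf M]+qc_0\int_{t_0}^\infty t^{-1-\eta}\Gamma_t\,dt+O_q(1).$$
Since $\mathbb Ee^{2q\mathsf M-2q^2[\mathsf M]}\le1$, Cauchy–Schwarz yields
$$\sup_{N\le\infty}\mathbb Ee^{qX_N}<\infty\qquad\text{for every }1\le q<\infty.\tag{5.5}$$

### Convergence of the densities

Fix $S<\infty$. For large $N$, both $W_t^N$ and $\dot C_t$ are independent of $N$ on $[1,S]$. By Lemma 4, the functions $F_t(\cdot)$ and $H_t(\cdot)$ converge uniformly in the field for each $t$. They are uniformly bounded for $t\le S$.

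Gronwall's inequality shows that $\phi_t$ converges uniformly on $[1,S]$. By dominated convergence and Itô's isometry, the contribution of $[1,S]$ to $X_N$ converges in probability. By (5.3), the remaining contribution is $O(1/S)$ on the event $\{t_*\le S\}$.

Thus $X_N\to X_\infty$ in probability. By (5.5), $e^{X_N}\to e^{X_\infty}$ in every $L^q$. The same decomposition shows that the family $(X_N)$ is tight, so $\inf_N\mathbb Ee^{X_N}>0$. This proves (b), with $Y_\infty=e^{X_\infty}/\mathbb Ee^{X_\infty}>0$.

### Regularity of the shift

Write $Z_t\preceq t^r$ if, for some $n_0$ and every $\varepsilon>0$, we have $\|Z_t\|_{L^p}\lesssim_\varepsilon p^{n_0}t^{r+\varepsilon}$ for all $p\ge2$. By (3.1), (3.3) and (5.2),
$$\|DP_t^k(\psi_t)\|_\infty\preceq t^{5/2-k(1-a)},\qquad\|\rho_NJ_tF_t\|_\infty\preceq t^{a-3/2}.\tag{5.6}$$
Since $a<\frac12$, it follows that $\|\phi_t-W_t^N\|_\infty\preceq1$. Also $\|\psi_t-\phi_t\|_\infty\le L^{-2}\|\phi_t\|_\infty^3\preceq1$. Apply the Hessian bound (3.1) to $P^1$, and (5.6) to the orders $k\ge2$. We obtain
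$$\big\|F_t-\lambda:\!W_t^NA(W_t^N)^2\!:\big\|_\infty\preceq t^{1+a}.\tag{5.7}$$

If $0<\beta<1$, the right side of (2.3) is $O(\langle n\rangle^{-2\beta})$. Stationarity, hypercontractivity and Bernstein's inequality then give
$$\|\rho_NJ_t:\!W_t^NA(W_t^N)^2\!:\|_\infty\preceq t^{-3/2-\beta}.$$
Use this and (5.7) for $\beta>0$, and use (5.6) for $\beta\le0$. Since $J_t$ localizes to $\langle n\rangle\asymp t$, in both cases
$$\|\rho_NJ_tF_t\|_{\mathcal C^{\gamma-\kappa}}\preceq t^{-1-(\kappa+\alpha-a)}.$$
This is integrable in $t$, because $a<\alpha+\kappa$. The bound in (c) follows, and dominated convergence gives $R_N\to R_\infty$.

Hölder's inequality now gives (1.1) for every $q<\infty$. Parts (a)–(c) give weak convergence to
$$\mu(B)=\mathbb E[Y_\infty\mathbf 1_B(G+R_\infty)].$$
This measure is equivalent to $\nu_\infty$ because $Y_\infty>0$. Neither $Y_\infty$ nor $R_\infty$ involves $\rho$. ∎

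## 6. Proof of Theorem 1(d)

Let $-\frac12<\beta\le0$ and $N=\infty$. As in [BG2, B], we use a quartic observable.

Let $\Pi_S$ have symbol $\omega(n/S)$. Here $\omega$ is smooth, even, $[0,1]$-valued, supported in an annulus, and equal to $1$ on $\frac12\le|\xi|\le4$. Write $\phi_S=\Pi_S\phi$ and $v_S=\mathbb EG_S(0)^2$, and define
$$\mathcal O_S(\phi)=\int(\phi_S^4-6v_S\phi_S^2+3v_S^2)\,dx .$$
The covariance of $G_S$ is $O(S(1+S|x|)^{-5})$. Hence $\mathbb E\mathcal O_S(G)^2\lesssim S$.

Put $Z=\int_1^\infty J_t:\!W_tAW_t^2\!:dt$ and $I_S=\langle:\!G_S^3\!:,\Pi_SZ\rangle$. We have $\|G_S\|_\infty\preceq S^{1/2}$. By (5.6) and (5.7),
$$\|\Pi_SR_\infty\|_\infty\preceq S^{a-1/2},\qquad\|\Pi_S(R_\infty+\lambda Z)\|_\infty\preceq S^{a-1}.$$
The binomial formula for Wick powers therefore gives
$$|\mathcal O_S(G+R_\infty)+4\lambda I_S|\preceq S^{1/2+a}.$$

With $n=n_1+n_2+n_3$, Wick's formula gives
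$$\mathbb EI_S=6\sum_{n_1,n_2,n_3}\langle n_1+n_2\rangle^\alpha\,\omega(n/S)\int_1^\infty\hat J_t(n)\prod_{j=1}^3\omega(n_j/S)\hat C_t(n_j)\,dt .$$
All terms are nonnegative. Keep those with $|n_j-Se_1|\le S/10$. For these terms and large $S$, $\hat J_t(n)\ne0$ forces $t\ge2\langle n_j\rangle$, so that $\hat C_t(n_j)=\langle n_j\rangle^{-2}$. Thus $\mathbb EI_S\gtrsim S^{1+\alpha}$.

A Cameron–Martin shift of $B$ of norm one changes each $W_t$ by a function of $L^2$ norm at most one. By (3.1), the supremum of the corresponding derivatives of $I_S$ is
$$\preceq S\cdot S^{a-1/2}+S^{3/2}\cdot S^{-2}\cdot S^{1+a}.$$
The Gaussian Poincaré inequality gives $\|I_S-\mathbb EI_S\|_{L^2}\lesssim_\varepsilon S^{1/2+a+\varepsilon}$. Since $a<\frac12$, there is $\varepsilon>0$ with
$$\|\mathcal O_S(G+R_\infty)+4\lambda\mathbb EI_S\|_{L^2}\lesssim S^{1-\varepsilon}.\tag{6.1}$$

Apply the Borel–Cantelli lemma along dyadic $S$. Under $\mathfrak g$, $S^{-1-\alpha}\mathcal O_S\to0$ almost surely. Under $\nu_\infty$, and hence under $\mu$, its upper limit is almost surely negative. So $\mu\perp\mathfrak g$.

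Since $Y_\infty\in L^2$, (6.1) also gives $\mathbb E_\mu\mathcal O_S<0$ for large $S$. As a weak limit of the $\mu_N$, the measure $\mu$ is even and translation invariant. Therefore
$$\mathbb E_\mu\phi_S(0)^4-3\big(\mathbb E_\mu\phi_S(0)^2\big)^2=\mathbb E_\mu\mathcal O_S-3\big(\mathbb E_\mu\phi_S(0)^2-v_S\big)^2<0 .$$
So $\mu$ is not Gaussian. ∎

## 7. Proof of Theorem 2

Let $\alpha=-\beta\in[\frac12,1)$, so that $s<(1+\alpha)/4<\frac12$. Suppose that the representation exists. We first show that it forces $\mathfrak m_N$ to be small. We then contradict a change-of-variables inequality.

Write $\mathbb E_N$ for expectation under $\mu_N$, and put $u=\rho_N\phi$. On the finite-dimensional space $E_{T_N}$, the marginal of $\mu_N$ has density proportional to $e^{-\mathcal S}$, where
$$\mathcal S(\phi)=\tfrac12\|\phi\|_{H^1}^2+\mathcal V_N(\rho_N\phi).$$
By (1.1) and Chebyshev's inequality, there is $p=p(q)$ such that $\mathbb E_N|X|\lesssim\|X\|_{L^p(\nu_N)}$ for every function $X$ of $\phi$. We may therefore estimate such quantities by substituting $\phi=G+R_N$.

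Let $y$ be a real even multiplier with $|y|\le1$, supported in $|n|\lesssim M$. The variable $\langle G,yG\rangle$ has bounded variance. The projections of $G$ and $R_N$ to $|n|\lesssim M$ have $L^2$ norms $O(M^{1/2})$ and $O(M^s)$ in every $L^p(\mathbb P)$. Hence
$$\mathbb E_N\langle\phi,y\phi\rangle=\sum_ny(n)\langle n\rangle^{-2}+O(M^{1/2+s}).\tag{7.1}$$

**Step 1: $\mathfrak m_N=o(N^{1+\alpha})$.** Take $M=N^r$ with $2s<r<(1+\alpha)/2$, and let $\Pi=\Pi_M$ be as in Section 6. For large $N$, integration by parts gives
$$\operatorname{tr}\Pi=\mathbb E_N\big\langle\Pi\phi,\;\langle\nabla\rangle^2\phi+\mathfrak m_N\phi+\lambda:\!uAu^2\!:\big\rangle.\tag{7.2}$$

Put $G^N=\rho_NG$, and let $C$ be its covariance. On frequencies $O(N)$, the operator $A$ has $L^\infty$ norm $O(N^\alpha)$. Since $\mathcal M_Cf=\mathbb E[G^NA(G^Nf)]$, the operator $\mathcal M_C$ has norm $O(N^{1+\alpha+\varepsilon})$ there.

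In every $L^p(\mathbb P)$ we have $\|G^N\|_\infty=O(N^{1/2+\varepsilon})$ and $\|\rho_NR_N\|_\infty=O(N^s)$. Expanding the cubic, and using (2.3) with hypercontractivity, we get in every $L^p(\mathbb P)$
$$\|:\!uAu^2\!:-:\!G^NA(G^N)^2\!:\|_\infty=O(N^{1+\alpha+s+\varepsilon}),\qquad\|\Pi:\!G^NA(G^N)^2\!:\|_2=O(M^{3/2}N^\alpha).$$
By (7.1), $\mathbb E_N\langle\Pi\phi,\phi\rangle\asymp M$. So (7.2) yields
$$|\mathfrak m_N|\lesssim M^2+MN^\alpha+M^{-1/2}N^{1+\alpha+s+\varepsilon}=o(N^{1+\alpha})$$
for small $\varepsilon$.

**Step 2: a large constant field lowers the free energy.** Choose $c_1>0$ such that $\rho=1$ on $|\xi|\le c_1$, and fix a small $\delta>0$. Let $\omega_\delta$ be smooth, even and $[0,1]$-valued. Require that it is supported in $\delta\le|\xi|\le c_1$ and equals $1$ on $2\delta\le|\xi|\le c_1/2$. Set
$$z=\delta N^{3/4},\qquad y(n)=\lambda z^2\langle n\rangle^{-3/2}\omega_\delta(n/N)\le\lambda\delta^{1/2}\le\tfrac12 .$$
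Change variables by $\phi\mapsto(1-y)^{1/2}\phi+z$ in $\int e^{-\mathcal S}$. Jensen's inequality gives
$$0\le\mathbb E_N\big[\mathcal S((1-y)^{1/2}\phi+z)-\mathcal S(\phi)\big]-\tfrac12\sum_n\log(1-y(n)).\tag{7.3}$$
Terms odd in $\phi$ have mean zero. By (7.1), the $H^1$ part of $\mathcal S$ contributes $-\frac12\sum_ny(n)+o(N^3)$.

For the potential part, put $v=(1-y)^{1/2}u$. Expanding,
$$\begin{aligned}\mathbb E_N\mathcal V_N(v+z)={}&\mathbb E_N\mathcal V_N(v)+\tfrac\lambda4z^4+\tfrac12\mathfrak m_Nz^2+\tfrac\lambda2z^2\big(\mathbb E_N\|v\|_2^2-C(0)\big)\\&+\lambda z^2\Big(\mathbb E_N\langle v,Av\rangle-\sum_n\rho_N(n)^2\langle n\rangle^{\alpha-2}\Big).\end{aligned}$$
For fixed $\delta$, the multiplier $(1-y)^{1/2}$ is bounded on $L^\infty$ uniformly in $N$. The bounds of Step 1 therefore show that $\mathbb E_N\mathcal V_N(v)$ and $\mathbb E_N\mathcal V_N(u)$ are $O(N^{2+\alpha+\varepsilon})=o(N^3)$. Step 1 also gives $\mathfrak m_Nz^2=o(N^{5/2+\alpha})$.

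By (7.1), the last two terms together are at most $-\Sigma+o(N^{5/2+\alpha})$, where
$$\Sigma=\lambda z^2\sum_ny(n)\langle n\rangle^{\alpha-2}.$$
Because $\alpha\ge\frac12$, we have $\sum_ny(n)^2\le\Sigma$ and $N^3\le N^{5/2+\alpha}$. Also $-y-\log(1-y)\le y^2$ for $0\le y\le\frac12$. Thus (7.3) gives
$$\tfrac12\Sigma\le\tfrac\lambda4z^4+o(N^{5/2+\alpha}).$$
Dividing by $z^4=\delta^4N^3$,
$$\frac{\lambda^2}2\sum_n\omega_\delta(n/N)\langle n\rangle^{\alpha-7/2}\le\frac\lambda4+o(N^{\alpha-1/2}).$$
If $\alpha>\frac12$, the left side is $\gtrsim N^{\alpha-1/2}$, a contradiction. If $\alpha=\frac12$, it is $\gtrsim\log(1/\delta)$ for large $N$, with a constant independent of $\delta$. This is a contradiction for small $\delta$. ∎
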